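\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Spec}{Spec}

\title{A cellular computation of $K_0$ for squares categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Campbell, Kuijper, Merling and Zakharevich which presents $K_0$ of a squares category by the relations $[A]+[D]=[B]+[C]$. Up to homotopy and cells of dimension at least three, the classifying space is a wedge of circles indexed by the objects, with a $2$-cell attached for each square. The presentation can be read off from this. We also give a direct argument for their principal geometric application, showing that complete varieties and arbitrary varieties have equivalent $K$-theory spectra over any field.
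\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The first test of a construction of higher $K$-theory is whether it has the intended $K_0$. Quillen carried out this test for an exact category $\sC$ by identifying $\pi_1BQ\sC$ with the Grothendieck group \cite[\S 2]{quillen}. In geometry the intended group often comes with inclusion--exclusion relations
\[[A]+[D]=[B]+[C],\]
as happens for cut-and-paste groups of manifolds \cite{HMMRS} and for the blowup presentation of the Grothendieck ring of varieties \cite{bittner}. Campbell, Kuijper, Merling and Zakharevich \cite{CKMZ} introduced \emph{squares categories} to treat such examples. Their main theorem \cite[Theorem 3.1]{CKMZ} says that, under a mild hypothesis, $K_0$ of a squares category is generated by its objects, with the basepoint set to zero and one four-term relation for each distinguished square.

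The only earlier proof we know is the original one, which is quoted in later accounts such as \cite{CS,kuijper-all}. It works with the diagonal of the double nerve, where a square is an \emph{edge} and a $2\times2$ array of squares is a triangle. The resulting presentation is too large. One must reduce the generators from squares to morphisms to objects, extract the four-term relation from special arrays, and check that a general array imposes nothing further.

We instead use the standard decomposition of the same space into products of simplices, where a square is a \emph{$2$-cell}. The horizontal and vertical categories are two contractible subcomplexes which meet in the set of objects, so their union supplies the generators. The squares are the only remaining $2$-cells, so they supply the relations. Arrays of squares have dimension at least three and never enter the calculation. The proof uses only elementary facts about CW complexes, and it also gives a presentation when the hypothesis is dropped.

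The principal geometric application in \cite{CKMZ} compares the $K$-theory of complete varieties with that of all varieties. An equivalence was announced in \cite[Section 8D]{kuijper-descent}, but \cite[Section 4]{CKMZ} states only a retraction, relying on the comparison theorems of \cite{CZ}, and leaves the equivalence as a question. In Section~\ref{sec:var}, which is independent of the computation of $K_0$, we prove the equivalence without those comparison theorems.

\section{Squares categories and their $K$-theory}

We begin with the definitions, which are those of \cite{CKMZ}.

\begin{definition}
A \emph{squares category} $\sC$ consists of two small categories $\sM$ and $\sE$ with the same objects, an object $O$ which is initial in both, and a set of \emph{distinguished squares}
\begin{equation}\label{eq:square}
\begin{tikzcd}
A \ar[r,tail] \ar[d,two heads] & B \ar[d,two heads]\\
C \ar[r,tail] & D
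\end{tikzcd}
\end{equation}
with horizontal arrows in $\sM$ and vertical arrows in $\sE$. This set is closed under horizontal and vertical pasting. It contains the \emph{degenerate} squares, in which two opposite sides are identities and the other two are equal.
\end{definition}

\begin{definition}
Let $T_p\sC$ be the category whose objects are chains $X_0\rightarrowtail\dots\rightarrowtail X_p$ in $\sM$ and whose morphisms are families of vertical arrows forming distinguished squares. Thus $N_qT_p\sC$ is the set of arrays of distinguished squares of width $p$ and height $q$. Write $B\sC$ for the realization of the bisimplicial set $N_\bullet T_\bullet\sC$, and put
\[K^\square(\sC)=\Omega_OB\sC,\qquad K_0(\sC)=\pi_1(B\sC,O).\]
\end{definition}

Realizing the diagonal of a bisimplicial set gives the same space, up to natural homeomorphism, as realizing one direction at a time \cite[\S 1]{quillen}. The second description makes $B\sC$ a CW complex with one cell $\Delta^p\times\Delta^q$ for each array in $N_qT_p\sC$ which is degenerate in neither direction. Indeed, the horizontally degenerate arrays form a subcomplex $D_p\subseteq BT_p\sC$, and the $p$th stage of the realization attaches $\Delta^p\times BT_p\sC$ along $(\partial\Delta^p\times BT_p\sC)\cup(\Delta^p\times D_p)$.

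The cells with $q=0$ form $B\sM$, and those with $p=0$ form $B\sE$. The cells with $p=q=1$ are the nondegenerate distinguished squares, attached along their four sides. Every other cell has dimension at least three.

\section{The presentation of $K_0$}

Part (b) of the following theorem is \cite[Theorem 3.1]{CKMZ}.

\begin{thm}\label{thm:K0}
Let $\sC$ be a squares category.
\begin{enumerate}
\item[(a)] The group $K_0(\sC)$ is presented by generators $[A]$ for $A\in\ob\sC$, the relation $[O]=1$, and a relation
\[[A]^{-1}[B]=[C]^{-1}[D]\]
for each distinguished square \eqref{eq:square}.
\item[(b)] Suppose that any two objects $A,B$ fit into distinguished squares
\[
\begin{tikzcd}
O \ar[r,tail] \ar[d,two heads] & A \ar[d,two heads]\\
B \ar[r,tail] & X
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
O \ar[r,tail] \ar[d,two heads] & B \ar[d,two heads]\\
A \ar[r,tail] & X
\end{tikzcd}
\tag{$*$}
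\]
with a common corner $X$. Then $K_0(\sC)$ is the free abelian group on $\ob\sC$ modulo $[O]=0$ and $[A]+[D]=[B]+[C]$ for each distinguished square \eqref{eq:square}.
\end{enumerate}
\end{thm}

\begin{proof}
We compose paths from left to right. Let $h_A$ and $v_A$ be the horizontal and vertical edges from $O$ to $A$, which are constant if $A=O$, and put $[A]=h_Av_A^{-1}$.

The edges $h_A$ form a tree $H\subseteq B\sM$ containing every vertex. Since $O$ is initial, $B\sM$ is contractible, so it deformation retracts onto $H$. Likewise $B\sE$ deformation retracts onto the tree $V$ formed by the $v_A$. As $B\sM$ and $B\sE$ meet only in the vertices, their union deformation retracts onto $H\cup V$. This is the wedge of the circles $[A]$ for $A\neq O$, so these loops freely generate $\pi_1(B\sM\cup B\sE,O)$.

We obtain $B\sC$ from this union by attaching the nondegenerate squares and then cells of dimension at least three. By van Kampen's theorem \cite[Section 1.2]{hatcher}, the effect on $\pi_1$ is exactly to equate the two paths from $A$ to $D$ around each square \eqref{eq:square}. Since $B\sM$ and $B\sE$ are simply connected, we may reroute each side through $O$, and the relation becomes
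\[(h_A^{-1}h_B)(v_B^{-1}v_D)=(v_A^{-1}v_C)(h_C^{-1}h_D).\]
Multiplying by $v_A$ on the left and $v_D^{-1}$ on the right turns this into $[A]^{-1}[B]=[C]^{-1}[D]$. For a degenerate square this relation is vacuous. This proves (a).

The two squares in $(*)$ give $[B][A]=[X]=[A][B]$. Hence the group is abelian, and (b) is (a) in additive notation.
\end{proof}

It is remarked in \cite[Section 3]{CKMZ} that $K_0$ need not be abelian without $(*)$. Part (a) shows that it can be any group.

\begin{example}
Given a group $G$, let $\sM$ and $\sE$ have object set $G$ and exactly one morphism from any object to any other. Take $O=1$, and call \eqref{eq:square} distinguished when $A^{-1}B=C^{-1}D$ in $G$. The squares with $A=1$ show that $g\mapsto[g]$ is a homomorphism $G\to K_0(\sC)$, and $[g]\mapsto g$ is its inverse.
\end{example}

\section{Complete varieties and the Grothendieck spectrum}\label{sec:var}

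Fix a field $k$. A \emph{variety} is a reduced separated $k$-scheme of finite type. Products, pullbacks and locally closed subsets carry their reduced structures. We work in a small category of varieties in which every locally closed subset of an object is again an object. A morphism $X\to Y$ is a \emph{piecewise isomorphism} if it is an isomorphism over each successive difference of some finite filtration of $Y$ by closed subsets.

\begin{definition}
The following two squares categories have basepoint $\emptyset$ and the closed immersions as horizontal arrows.
\begin{itemize}
\item $\Var_k$ has all varieties as objects and open immersions as vertical arrows. A square \eqref{eq:square} is distinguished if it is a pullback and $B\sm A\to D\sm C$ is an isomorphism.
\item $\Comp_k$ has complete varieties as objects and all morphisms as vertical arrows. A square \eqref{eq:square} is distinguished if it is a pullback and $B\sm A\to D\sm C$ is a piecewise isomorphism.
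\end{itemize}
\end{definition}

The first is the transpose of the category $\Var_k$ of \cite{CKMZ}, and so has the same classifying space. The squares of the second are described in \cite{CKMZ} as horizontal composites of abstract blowup squares. Such a factorization amounts to a filtration of $D\sm C$ as above, so the definitions agree. In both cases disjoint union makes $K^\square$ an infinite loop space, which we regard as a connective spectrum.

\begin{thm}\label{thm:comp}
For every field $k$ there is an equivalence of spectra $K^\square(\Comp_k)\simeq K^\square(\Var_k)$.
\end{thm}

We will use Nagata's theorem that every variety is open in a complete variety \cite{conrad}. We will also use Quillen's Theorem A, that a functor $F$ is a homotopy equivalence if every comma category $F/Y$ is contractible \cite[\S 1]{quillen}, and the fact that a levelwise weak equivalence of bisimplicial sets realizes to a homotopy equivalence \cite[Section IV.1]{GJ}. Before the proof, we construct a simplicial groupoid to which both sides map.

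\subsection*{Weak isomorphisms}

For a variety $X$, let $X^\delta$ be the $k$-scheme $\coprod_{x\in X}\Spec\kappa(x)$. A morphism $f\colon X\to Y$ is determined by $f^\delta$, because $X$ is reduced and $Y$ is separated. Moreover, $f$ is a piecewise isomorphism if and only if $f^\delta$ is invertible. For the nontrivial direction, the scheme-theoretic fiber over a generic point $\eta$ of $Y$ is reduced and has a single point, with residue field $\kappa(\eta)$. So $f$ is an isomorphism over a neighborhood of $\eta$, and noetherian induction applies.

\begin{definition}
A \emph{weak isomorphism} $\varphi\colon X\rightsquigarrow Y$ is an isomorphism $X^\delta\to Y^\delta$ of the form $q^\delta(p^\delta)^{-1}$, where $p\colon E\to X$ and $q\colon E\to Y$ are proper piecewise isomorphisms.
\end{definition}

Proper piecewise isomorphisms are stable under composition and pullback. Hence weak isomorphisms form a groupoid $\sW$, containing the groupoid $\sI$ of isomorphisms of varieties. A weak isomorphism $\varphi$ has the following properties.
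\begin{enumerate}
\item[(W1)] It is a homeomorphism for the Zariski topologies, since $p$ and $q$ are closed bijections. It restricts to weak isomorphisms of locally closed subsets.
\item[(W2)] It is an isomorphism of varieties over each successive difference of a finite closed filtration of $Y$. To see this, take a common refinement of filtrations for $p$ and $q$.
\item[(W3)] Its \emph{graph} $\Gamma$, the image of $(1,\varphi)\colon X^\delta\to X\times Y$, is closed, and both projections from $\Gamma$ are proper piecewise isomorphisms. Indeed, $\Gamma$ is the image of the proper map $(p,q)$, so it is closed, and proper over $X$ and $Y$. The isomorphisms $p^\delta$ and $q^\delta$ factor through the surjection $E^\delta\to\Gamma^\delta$, which is therefore an isomorphism.
\end{enumerate}

\begin{definition}
For $\sG=\sI$ or $\sW$, let $S_n\sG$ be the groupoid of varieties $Z_n$ equipped with a flag of closed subsets $\emptyset=Z_0\subseteq\dots\subseteq Z_n$, and flag-preserving maps in $\sG$. A map $\theta\colon[m]\to[n]$ acts by $(\theta^*Z)_i=Z_{\theta(i)}\sm Z_{\theta(0)}$.
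\end{definition}

For $\sG=\sI$ this is a form of Campbell's construction \cite{campbell}. We replace $T_n\Var_k$ and $T_n\Comp_k$ by their equivalent full subcategories of chains of inclusions. Then $c(X)_i=X_i\sm X_0$ defines the outer two of the simplicial functors
\begin{equation}\label{eq:zigzag}
T_\bullet\Var_k\xrightarrow{\ c\ }S_\bullet\sI\longrightarrow S_\bullet\sW\xleftarrow{\ c\ }T_\bullet\Comp_k.
\end{equation}

\subsection*{The comparison}

The first half of the next lemma is the argument of \cite[Section 1.3]{waldhausen}. In the second half we follow \cite{CKMZ} in applying Theorem A to a category of compactifications, but show that it is contractible by exhibiting products.

\begin{lemma}\label{lem:outer}
Both functors $c$ in \eqref{eq:zigzag} are levelwise homotopy equivalences.
\end{lemma}

\begin{proof}
Let $j\colon S_n\sI\to T_n\Var_k$ be the inclusion. Then $cj=1$, and the open immersions $X_i\sm X_0\to X_i$ give a natural transformation $jc\Rightarrow1$.

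For $\Comp_k$, fix a flag $Z\in S_n\sW$. An object of $c/Z$ is a chain $X$ of complete varieties with a flag-preserving weak isomorphism $\varphi\colon X_n\sm X_0\rightsquigarrow Z_n$. A morphism $(Y,\psi)\to(X,\varphi)$ is a map $f\colon Y_n\to X_n$ with $f^{-1}(X_i)=Y_i$ for all $i$ and $\varphi f^\delta=\psi$ on $(Y_n\sm Y_0)^\delta$. This equation already forces $Y_n\sm Y_0\to X_n\sm X_0$ to be a piecewise isomorphism. The category $c/Z$ is nonempty: embed $Z_n$ as an open subset of a complete variety $\overline Z$ and take $X_i=Z_i\cup(\overline Z\sm Z_n)$.

Given objects $(X,\varphi)$ and $(X',\varphi')$, let $\Gamma$ be the graph of $(\varphi')^{-1}\varphi$, and put
\[P_n=\Gamma\cup(X_0\times X_0')\subseteq X_n\times X_n'.\]
By the properness in (W3), $\Gamma$ is closed in both $(X_n\sm X_0)\times X_n'$ and $X_n\times(X_n'\sm X_0')$. These open sets cover the complement of $X_0\times X_0'$, so $P_n$ is closed, hence complete. The subsets $X_i$ and $X_i'$ have the same preimage $P_i$ in $P_n$, and $\varphi$ and $\varphi'$ induce the same weak isomorphism $P_n\sm P_0=\Gamma\rightsquigarrow Z_n$. Thus $P$ is an object of $c/Z$ mapping to $X$ and $X'$. If $f$ and $f'$ are morphisms from $Y$ to $X$ and $X'$, then $(f,f')$ sends $Y_0$ into $X_0\times X_0'$ and $Y_n\sm Y_0$ into $\Gamma$. It therefore factors uniquely through $P$, so $P$ is a product of $X$ and $X'$.

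A nonempty category with binary products is contractible, by the natural transformations $x\leftarrow x\times x_0\to x_0$ for a fixed $x_0$. Theorem A completes the proof.
\end{proof}

For the middle functor we adapt the contracting homotopy from Quillen's d\'evissage theorem \cite[\S 5]{quillen}.

\begin{lemma}\label{lem:middle}
The map $|S_\bullet\sI|\to|S_\bullet\sW|$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
\textbf{Passage to the $Q$-construction:} Let $Q\sG$ be the category of varieties in which a morphism $X\to Y$ is a pair of closed subsets $Z\subseteq Z'$ of $Y$ with a map $\varphi\colon X\to Z'\sm Z$ in $\sG$. Composition is
\[(W,W',\psi)\circ(Z,Z',\varphi)=(W\cup\psi(Z),\,W\cup\psi(Z'),\,\psi\varphi).\]
The argument of \cite[Section 1.9]{waldhausen} gives $|S_\bullet\sG|\simeq BQ\sG$, naturally in $\sG$, as follows. The edgewise subdivision $[n]\mapsto S_{2n+1}\sG$ has the same realization as $S_\bullet\sG$. Sending a flag to the chain
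\[Z_{n+1}\sm Z_n\longrightarrow Z_{n+2}\sm Z_{n-1}\longrightarrow\cdots\longrightarrow Z_{2n+1}\sm Z_0\]
is an equivalence, simplicial in $n$, from $S_{2n+1}\sG$ to the groupoid of functors $[n]\to Q\sG$, because such a functor is determined by its last term and the nested pairs of closed subsets in it. The nerves of these groupoids form a bisimplicial set. In each degree $q$ of the other direction it is the nerve of the category of strings of $q$ isomorphisms in $Q\sG$, which is equivalent to $Q\sG$.

By Theorem A, it now suffices to contract the comma category of $Q\sI\to Q\sW$ over each variety $Y$.

\smallskip\noindent
\textbf{The comma category as a poset:} A \emph{model} of a locally closed subset $U\subseteq Y$ is a weak isomorphism $X\rightsquigarrow U$, taken up to isomorphism of the variety $X$. The model given by the identity is \emph{standard}. By (W1), models restrict to locally closed subsets. The comma category is equivalent to the poset $\sP$ of triples $(Z,Z',m)$, where $Z\subseteq Z'$ are closed in $Y$ and $m$ is a model of $Z'\sm Z$. The elements below $(Z,Z',m)$ are the triples
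\[(W,W',m|_{W'\sm W})\qquad\text{with}\qquad Z\subseteq W\subseteq W'\subseteq Z'.\]
We show that every finite subset $F\subseteq\sP$ lies in a contractible subposet, which implies that $\sP$ is contractible.

For each $(Z,Z',m)\in F$, use (W2) to choose a finite chain of closed sets from $Z$ to $Z'$ with $m$ standard on each successive difference. Let $L$ be the finite lattice of closed sets generated by these chains, $\emptyset$ and $Y$. Let $R\supseteq F$ be the finite poset of those triples with $Z,Z'\in L$ which are standard or lie below an element of $F$.

The standard triples form a downward closed subset of $R$ with a greatest element, so they span a contractible subposet. Delete the other elements one at a time, always choosing a maximal one. When $(Z,Z',m)$ is deleted, its link is the nerve of the poset
\[J=\{(W,W')\in L^2 : Z\subseteq W\subseteq W'\subseteq Z'\}\sm\{(Z,Z')\}.\]
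If $J$ is contractible, the deletion does not change the homotopy type. So it remains to contract $J$.

\smallskip\noindent
\textbf{Contracting the link:} Let $A_1,\dots,A_s$ be the minimal members of $\{W\in L: Z\subsetneq W\subseteq Z'\}$, and put $\Sigma=Z\cup A_1\cup\dots\cup A_s$. For $V\in L$, minimality shows that $Z\cup(A_i\cap V)$ is $Z$ or $A_i$. Hence $A_i\sm Z$ is either disjoint from $V$ or contained in it. It follows that the sets $A_i\sm Z$ are pairwise disjoint closed subsets of $Z'\sm Z$ and, by the choice of $L$, that $m$ is standard on each of them. If they covered $Z'\sm Z$ they would also be open, and $m$ would be standard. Thus $\Sigma\neq Z'$.

Now consider
\[(W,W')\ \leq\ (W\cap\Sigma,\,W')\ \geq\ (W\cap\Sigma,\,W'\cap\Sigma)\ \leq\ (Z,\Sigma).\]
The second term lies in $J$ because $W\cap\Sigma=Z$ only if $W=Z$. The last two lie in $J$ because $\Sigma\neq Z'$. Each term is order-preserving in $(W,W')$, so the identity of $J$ is homotopic to a constant map.
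\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Lemmas \ref{lem:outer} and \ref{lem:middle}, all three functors in \eqref{eq:zigzag} realize to homotopy equivalences. They are symmetric monoidal for disjoint union, so they induce equivalences of spectra.
\end{proof}

\begin{remark}
Let $\sU\subseteq\sW$ be the category of proper piecewise isomorphisms, and define $S_\bullet\sU$ as before. The comma categories of $S_n\sU\to S_n\sW$ are nonempty and have products, given by graphs, so this functor is a homotopy equivalence. Hence so is $c\colon T_n\Comp_k\to S_n\sU$. After replacing closed flags by their open complements, this recovers the intermediate comparison in \cite[Section 4]{CKMZ}. Our argument does not address the question raised there about \emph{smooth} complete varieties, since the varieties $P_n$ in Lemma~\ref{lem:outer} are generally singular.
\end{remark}

\end{document}
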